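\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\NE}{NE}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pos}{\mathsf{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\wsum}{\oplus_{\mathrm{w}}}
\newcommand{\ssum}{\oplus_{\mathrm{s}}}

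\title{Run lengths on vexillary involutions and on involutions avoiding a two-layer pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count vexillary involutions by the number of ascending runs of every length, jointly with the first and last runs and the numbers of initial, final and all fixed points. Castronuovo's generating function for descents, peaks and four further statistics is a specialization. We then pass to patterns of arbitrary length. On involutions avoiding a direct sum of two decreasing patterns, the distribution of the multiset of run lengths depends only on the length of the pattern. When the two layers are equal, it is also the distribution of descending runs on partial matchings with bounded crossing number. The order of the runs cannot be retained, and the independence fails once fixed points are inserted between the layers. For the number of descents it survives, and we give a Schur function formula. The same argument counts vexillary permutations by descents and inverse descents, which solves a problem of Castronuovo.
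\end{abstract}

\section{Introduction}

\subsection{Background}

A permutation is \emph{vexillary} if it avoids $2143$. Guibert, Pergola and Pinzani~\cite{GPP} showed that the Motzkin numbers count vexillary involutions. This fact now belongs to a larger picture. Bousquet-M\'elou and Steingr\'imsson~\cite{BS} extended to involutions the prefix exchange of Backelin, West and Xin~\cite{BWX}. It follows that a direct sum of a decreasing, an increasing and a decreasing pattern is avoided by as many involutions as the monotone pattern of the same length. Krattenthaler~\cite{Kr} explained these results by growth diagrams, and Dukes et al.~\cite{DJMR} found further equivalences.

Less is known when descents are taken into account. Yan, Wang and Zhou~\cite{YWZ} proved that the prefixes $123$ and $321$ can be exchanged while preserving the peak set. The work closest to ours is that of Castronuovo~\cite{Ca}. Its main result \cite[Theorem~2.6]{Ca} is an algebraic generating function for vexillary involutions by descents, peaks, initial and final fixed points, and the lengths of the first and last runs. It is also shown there that descents on involutions avoiding $2143$ or $3214$ are distributed as ascents on involutions avoiding $3412$. The distribution of descents and inverse descents on all vexillary permutations is posed as an open problem in \cite[Appendix~A]{Ca}.

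\subsection{Our contribution}

Descents and peaks only distinguish runs of length one from longer runs. Theorem~\ref{thm:vex} gives an independent weight to each run length and also records the number of fixed points. Theorem~\ref{thm:layers} extends the equidistributions above from the number of descents to the multiset of run lengths, and from length four to two-layer patterns of every length. Theorem~\ref{thm:des} determines the descent distribution when fixed points are allowed between the layers, both for involutions and for permutations; it contains the solution of the open problem. Example~\ref{ex:order} and Theorem~\ref{thm:class} show that the two natural strengthenings of Theorem~\ref{thm:layers} are false.

The use of blocked involutions and of half of the boundary of a symmetric board comes from \cite[Sections~7--9]{Ca}. Our walk on pairs of partitions plays the role of the quarter plane walk of~\cite{Ca}. The new step is to write its kernel as a determinant. Laplace expansions then reduce the comparison of different patterns to two initial terms. This proof is algebraic and does not give a bijection.

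\subsection{Outline}
Section~\ref{sec:prel} states the results, and Section~\ref{sec:blocks} recalls the tools. Sections~\ref{sec:eq} and~\ref{sec:solve} derive and solve a functional equation for two-layer patterns. Section~\ref{sec:vex} treats vexillary involutions, Section~\ref{sec:des} treats descents, and Section~\ref{sec:class} contains the classification.

\section{Preliminaries and statement of the main results}\label{sec:prel}

\subsection{Preliminaries and notation}

Let $[n]=\{1,\dots,n\}$, $\id_n=12\cdots n$ and $\Omega_n=n\cdots21$. Direct and skew sums are written $\oplus$ and $\ominus$. The permutations and the involutions of $[n]$ that avoid $\tau$ form the sets $S_n(\tau)$ and $I_n(\tau)$, and $I(\tau)=\bigcup_{n\ge0}I_n(\tau)$. For $p,q\ge0$ and $e\ge1$ put
\[
\tau_{p,e,q}=\Omega_{p+1}\oplus\id_{e-1}\oplus\Omega_{q+1}.
\]
This pattern has length $p+e+q+1$ and has $e$ ascents. The \emph{two-layer} patterns are those with $e=1$, such as $2143=\tau_{1,1,1}$ and $3214=\tau_{2,1,0}$.

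A \emph{run} is a maximal increasing factor, and a \emph{descending run} is a maximal decreasing factor. A run is \emph{inner} if it is neither the first nor the last. Let $c_1,c_2,\dots$ be indeterminates. If the runs of $\sigma$ have lengths $\ell_1,\dots,\ell_m$, put
\[
c(\sigma)=c_{\ell_1}\cdots c_{\ell_m},\qquad c^{\mathrm{in}}(\sigma)=c_{\ell_2}\cdots c_{\ell_{m-1}}.
\]
We write $\des\sigma$ and $\fix\sigma$ for the numbers of descents and fixed points. If $\sigma$ is not an identity, write $\sigma=\id_a\oplus\sigma'\oplus\id_b$ with $a=a(\sigma)$ and $b=b(\sigma)$ maximal. Let $r(\sigma)$ and $\bar r(\sigma)$ be the lengths of the first and last runs of $\sigma'$. These are the statistics of~\cite{Ca}.

Define $y_1,y_2,\dots$ by
\begin{equation}\label{eq:CF}
C(\xi)=1+\sum_{\ell\ge1}c_\ell\xi^\ell,\qquad F(\xi)=\frac1{C(\xi)}=1-\sum_{\ell\ge1}y_\ell\xi^\ell .
\end{equation}
This is an invertible change of variables, familiar from Gessel's run theorem~\cite{Ge77}. Let $E_x$ be the linear map with $E_x(1)=0$ and $E_x(x^\ell)=y_\ell$ for $\ell\ge1$. Put $L_xf=f|_{x=0}-E_xf$, so that $L_x(1-x\xi)^{-1}=F(\xi)$.

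On partitions with at most a given number of rows, let $U(x)$ be the matrix whose $(\lambda,\kappa)$ entry is $x^{|\kappa|-|\lambda|}$ if $\kappa/\lambda$ is a horizontal strip, and $0$ otherwise. Let $D(x)$ be its transpose. Schur functions are denoted by $s_\lambda$, and $\ell(\lambda)$ is the number of rows of $\lambda$.

\subsection{Results}

Let
\[
V(\alpha)=\sum_{n\ge1}\ \sum_{\sigma\in I_n(2143)\setminus\{\id_n\}}
\alpha^{\fix\sigma}\,v^{a(\sigma)}w^{r(\sigma)}\bar v^{\,b(\sigma)}\bar w^{\,\bar r(\sigma)}\,c^{\mathrm{in}}(\sigma).
\]
The length $n$ can be read from each monomial.

\begin{thm}\label{thm:vex}
\textup{(a)} Define $\gamma_i$, $i\in\Z$, by
\[
\Phi(\xi)=1-\sum_{\ell\ge1}c_\ell\sum_{|i|<\ell}\xi^i,\qquad -\log\Phi(\xi)=\sum_{i\in\Z}\gamma_i\xi^i .
\]
Then
\[
V(1)=\frac{w\bar w}{(1-v)(1-\bar v)(1-w\bar w)}\,\exp\Bigl(\gamma_0+\sum_{i\ge1}\gamma_i(w^i+\bar w^i)\Bigr).
\]
\textup{(b)} Put $\eta(\xi)=\xi\,C(1/\xi)/C(\xi)$, and define $\eta_i(t)$ and $B_j(w)$ by
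\begin{gather*}
-\log\bigl(1-t\eta(\xi)\bigr)=\sum_{i\in\Z}\eta_i(t)\xi^i,\\
\sum_{j\ge0}B_j(w)t^j=\exp\Bigl(\sum_{i\ge0}\eta_i(t)w^i+\sum_{i\ge1}\eta_{-i}(t)\alpha^i\Bigr).
\end{gather*}
Then
\[
V(\alpha)=\frac{w\bar w\,C(\alpha)}{(1-\alpha v)(1-\alpha\bar v)\,C(w)\,C(\bar w)}\sum_{j\ge0}B_j(w)B_j(\bar w).
\]
\end{thm}

The main theorem of \cite{Ca} follows from the case $c_1=tx$, $c_\ell=t\omega x^\ell$ $(\ell\ge2)$ of part~(a); see Remark~\ref{rem:source}.

For $d\ge2$ put $h=\lceil d/2\rceil$. On partitions with at most $h$ rows, define
\begin{equation}\label{eq:green}
\cG=\bigl(1-E_x[\varrho(x)U(x)D(x)]\bigr)^{-1},\qquad
\varrho(x)=\begin{cases}1+x&\text{if $d$ is even},\\ 1-x^2&\text{if $d$ is odd}.\end{cases}
\end{equation}

\begin{thm}\label{thm:layers}
\textup{(a)} For all $p,q\ge0$ with $p+q=d\ge2$,
\[
\sum_{\sigma\in I(\Omega_{p+1}\oplus\Omega_{q+1})}c(\sigma)=
\begin{cases}\cG(\emptyset,\emptyset)&\text{if $d$ is even},\\[2pt]
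\sum_{j\ge0}\cG(\emptyset,(j))&\text{if $d$ is odd}.\end{cases}
\]
In particular, the distribution of the multiset of run lengths depends only on $p+q$.

\textup{(b)} Let $h\ge1$. Consider the triple formed by the sequence of the first $h$ run lengths, the sequence of the last $h$ run lengths, and the multiset of all run lengths. Its distribution on $I_n(\Omega_{h+1}\oplus\Omega_{h+1})$ equals the distribution of the same triple for descending runs on $I_n(\id_{h+1}\ominus\id_{h+1})$.
\end{thm}

If there are fewer than $h$ runs, both sequences in (b) list all of them. One might hope to replace the triple by the whole sequence of run lengths, that is, by the descent set. This fails already for $2143$ and $3412$.

\begin{ex}\label{ex:order}
The involutions with run lengths $(2,2,1,1)$ are $132654$, $361542$ and $163542$. Only the last is vexillary. On the other hand, $214356$ and $423156$ both avoid $3412$ and have descending run lengths $(2,2,1,1)$.
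\end{ex}

\begin{thm}\label{thm:des}
Let $\tau=\tau_{p,e,q}$ have length $k$. For all $m,m'\ge1$,
\[
\sum_{n\ge0}\sum_{\sigma\in I_n(\tau)}\binom{n+m-1-\des\sigma}{n}x^n
=(1-x)^e(1-x^2)^{em+\binom e2}\sum_{\ell(\lambda)<k}s_\lambda(1^{m+e})\,x^{|\lambda|},
\]
and
\begin{multline*}
\sum_{n\ge0}\sum_{\sigma\in S_n(\tau)}\binom{n+m-1-\des\sigma}{n}\binom{n+m'-1-\des\sigma^{-1}}{n}x^n\\
=(1-x)^{e(m+m'+e)}\sum_{\ell(\lambda)<k}s_\lambda(1^{m+e})\,s_\lambda(1^{m'+e})\,x^{|\lambda|}.
\end{multline*}
\end{thm}

These identities give the descent polynomials, because $\sum_{m\ge1}\binom{n+m-1-j}{n}t^m=t^{j+1}/(1-t)^{n+1}$ for $0\le j<n$. For $\tau=2143$, Gessel's identity~\cite{Ge90} turns the last right-hand side into
\[
(1-x)^{m+m'+1}\det_{1\le i,j\le3}\Biggl(\ \sum_{s\ge\max(0,j-i)}\binom{m+s+i-j}{m}\binom{m'+s}{m'}x^s\Biggr).
\]
This solves the problem in \cite[Appendix~A]{Ca}.

Call two patterns \emph{$\des$-Wilf-equivalent}, respectively \emph{run-equivalent}, if the number of descents, respectively the multiset of run lengths, has the same distribution on the involutions of each length that avoid them.

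\begin{thm}\label{thm:class}
The patterns $\tau_{p,e,q}$ and $\tau_{p',e',q'}$ are $\des$-Wilf-equivalent if and only if $e=e'$ and $p+q=p'+q'$. They are run-equivalent if and only if, in addition, $e=1$ or $\{p,q\}=\{p',q'\}$.
\end{thm}

\section{Blocked involutions and fillings}\label{sec:blocks}

Divide $[n]$ into $m$ consecutive, possibly empty, \emph{blocks}. An involution is \emph{increasing-blocked} or \emph{decreasing-blocked} if it is monotone in that direction on each block. Let $M_{ij}$ count the elements of block $i$ that are sent into block $j$. For either direction, this gives a bijection with symmetric $m\times m$ matrices of nonnegative integers \cite[Section~7]{Ca}. Likewise, $m\times m'$ matrices encode permutations $\sigma$ with $m$ blocks on which $\sigma$ increases and $m'$ blocks on which $\sigma^{-1}$ increases.

Give an element of block $i$ the weight $x_i$. All symmetric matrices together have the generating function
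\[
\Lambda(x_1,\dots,x_m)=\prod_i\frac1{1-x_i}\prod_{i<j}\frac1{1-x_ix_j}.
\]
Let $G_\tau(x_1,\dots,x_m)$ count the increasing-blocked involutions that avoid $\tau$. Blockings with nonempty blocks are the refinements of the division into runs. So \eqref{eq:CF} gives
\begin{equation}\label{eq:runs}
\sum_{\sigma\in I(\tau)}c(\sigma)=\sum_{m\ge0}E_{x_1}\cdots E_{x_m}G_\tau(x_1,\dots,x_m).
\end{equation}

We draw cells $(i,j)$ in Cartesian coordinates and order them componentwise. Let $\SW(z)$ and $\NE(z)$ be the rectangles of cells $\le z$ and $\ge z$. A matrix is a multiset of cells. A \emph{family} is a set of nonempty finite multisets of cells that is invariant under translation and transposition. A matrix \emph{contains} a family if it includes one of its members, and \emph{avoids} it otherwise.

Let $\cI_k$ and $\cD_k$ be the families of increasing and decreasing chains of $k$ cells, strict in both coordinates, and let $\bullet=\cI_1$. The family $\cP\wsum\cQ$ consists of the multiset sums of a member of $\cP$ and a member of $\cQ$, where each cell of the first is $\le$ each cell of the second. The family $\cP\ssum\cQ$ is defined in the same way, with strict inequality in both coordinates. Repeated sums of either kind need no brackets.

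In an increasing-blocked permutation, two points form an inversion exactly when their cells form a member of $\cD_2$. Hence the permutation contains $\tau_{p,e,q}$ if and only if its matrix contains
\begin{equation}\label{eq:family}
\cD_{p+1}\wsum\bullet\wsum\cdots\wsum\bullet\wsum\cD_{q+1}\qquad(e\text{ signs }\wsum).
\end{equation}

A \emph{board} is an order ideal in a rectangle of cells. Its boundary goes from the top left corner to the bottom right corner by right and down steps. We use the following result of Krattenthaler \cite[Sections~4.1, 4.4 and~5]{Kr}; see also \cite[Lemma~7.4]{Ca}.

\begin{lem}\label{lem:growth}
Fix a board and one kind of strict chain, increasing or decreasing. The fillings of the board by nonnegative integers are in bijection with the labelings of the boundary vertices by partitions that are empty at both ends, gain a horizontal strip at each right step, and lose one at each down step. The size of a strip is the sum of the corresponding column or row. The number of rows of a label is the length of a longest chain of the chosen kind south-west of its vertex. On a symmetric board, symmetric fillings correspond to palindromic labelings, hence to labelings of the first half of the boundary with a free last label.
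\end{lem}

From now on, \emph{degree} means total degree in $y_1,y_2,\dots$, unless stated otherwise. In our series, the coefficient of each monomial in the $y_\ell$ has exponents bounded below in the other variables. The operator $\pos$ deletes all terms with a negative exponent.

Let $w=(w_1,\dots,w_p)$ and $\Delta(w)=\prod_{i<j}(w_i-w_j)$. For a vector $W$ indexed by partitions with at most $p$ rows, put $\widehat W=\Delta(w)\sum_\lambda W(\lambda)s_\lambda(w)$.

\begin{lem}\label{lem:toeplitz}
If $W'=U(x)D(x')W$, then
\[
\widehat{W'}=\pos\Bigl[\widehat W\,\prod_{i}(1-x/w_i)^{-1}(1-x'w_i)^{-1}\Bigr].
\]
\end{lem}

\begin{proof}
By Pieri's rule, $D(x')$ multiplies $\widehat W$ by $\prod_i(1-x'w_i)^{-1}$. Let $\delta=(p-1,\dots,0)$. The coefficient of $w^{\lambda+\delta}$ in $\Delta s_\kappa\prod_i(1-x/w_i)^{-1}$ is the Jacobi--Trudi determinant for $s_{\kappa/\lambda}(x)$, which is the $(\lambda,\kappa)$ entry of $U(x)$. These coefficients determine an antisymmetric power series.
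\end{proof}

\section{A functional equation for two-layer patterns}\label{sec:eq}

Fix $d=p+q\ge2$ and write $u=(u_1,\dots,u_d)=(w_1,\dots,w_p,\bar w_1,\dots,\bar w_q)$. We refine \eqref{eq:runs} by keeping the variables of the first $p$ and last $q$ blocks:
\[
g_{p,q}(u)=\sum_{m\ge0}E_{x_1}\cdots E_{x_m}\,
G_{\tau_{p,1,q}}(w_1,\dots,w_p,x_1,\dots,x_m,\bar w_1,\dots,\bar w_q).
\]
A decreasing chain of length at least two in $\SW(z)$ or $\NE(z)$ cannot use the corner $z$. Therefore a matrix contains $\cD_{p+1}\wsum\cD_{q+1}$ if and only if, for some cell $z$, the rectangle $\SW(z)$ contains $\cD_{p+1}$ and $\NE(z)$ contains $\cD_{q+1}$. Such a cell lies in the square $\cW=\{p+1,\dots,p+m\}^2$.

\begin{lem}\label{lem:initial}
The terms of degree at most one of $g_{p,q}$ are
\begin{equation}\label{eq:initial}
\Lambda(u)+E_x\bigl[(1-x^2u_1\cdots u_d)\,\Lambda(u,x)\bigr].
\end{equation}
\end{lem}

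\begin{proof}
For $m=0$ there is no restriction. For $m=1$ the square $\cW$ is a single cell $z$. The pattern occurs exactly when the antidiagonals of the squares $\SW(z)$ and $\NE(z)$ have only positive entries. These antidiagonals are disjoint and have total weight $x^2u_1\cdots u_d$.
\end{proof}

Put
\[
\varphi_1(\xi)=F(1/\xi),\qquad \varphi_j(\xi)=\xi^{j-1}\quad(1<j<d),\qquad \varphi_d(\xi)=\xi^{d-1}F(\xi).
\]
Let $\Theta_{p,q}$ be the determinant whose $i$th row is $(\varphi_1(u_i),\dots,\varphi_d(u_i))$ for $i\le p$, and $(\varphi_d(u_i),\dots,\varphi_1(u_i))$ for $i>p$.

\begin{prop}\label{prop:eq}
The series $\pos[\Theta_{p,q}\,g_{p,q}]$ has degree at most one.
\end{prop}

\begin{proof}
\emph{Inclusion--exclusion.} Given a symmetric matrix, let $X$ be the set of $z\in\cW$ such that $\SW(z)$ avoids $\cD_{p+1}$. Let $Y$ be the set of $z\in\cW$ such that $\NE(z)$ contains $\cD_{q+1}$. Both are symmetric order ideals of $\cW$, and the pattern is avoided if and only if $Y\subseteq X$. With brackets denoting indicators,
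\[
[Y\subseteq X]=\sum_{(\cB,S)}(-1)^{o(S)}\,[Y\subseteq\cB]\,[\cB\cup S\subseteq X].
\]
Here $\cB$ is a symmetric order ideal of $\cW$, $S$ is a symmetric set of minimal cells of $\cW\setminus\cB$, and $o(S)$ is the number of its orbits under transposition. Indeed, for fixed $\cB\subseteq X$ the sum over $S$ vanishes unless $\cB=X$.

Fix $(\cB,S)$ and put
\[
\cB^-=\bigl([p+m]^2\setminus\cW\bigr)\cup\cB\cup S,\qquad
\cB^+=\{p+1,\dots,m+d\}^2\setminus\cB .
\]
The condition $\cB\cup S\subseteq X$ says that no rectangle of $\cB^-$ contains $\cD_{p+1}$. The condition $Y\subseteq\cB$ says that no rectangle of $\cB^+$ contains $\cD_{q+1}$. The cells outside $\cB^-\cup\cB^+$ are unrestricted and contribute $\prod_{i,j}(1-w_i\bar w_j)^{-1}$.

The two regions meet in $S$. The cells of $S$ are maximal in $\cB^-$ and minimal in $\cB^+$. Since $p$ or $q$ is positive, at least one of the two conditions does not involve their entries. We may therefore count the fillings of the two regions independently, provided we multiply by $1-x_ix_j$ for each off-diagonal orbit in $S$, and by $1-x_i$ for a diagonal cell in $S$. Here $x_i,x_j$ are the variables of the blocks concerned.

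\emph{The walk.} Apply Lemma~\ref{lem:growth}, for decreasing chains, to $\cB^-$ and to the half-turn of $\cB^+$. We obtain labels $\lambda$ with at most $p$ rows and $\mu$ with at most $q$ rows. The steps before the top left corner of $\cW$ contribute $s_\lambda(w)s_\mu(\bar w)$. From there we follow the boundary of $\cB$ as far as the diagonal. Put
\[
K(x,x')=(1-xx')\,U(x)D(x')\otimes U(x')D(x),\qquad J(x)=(1-x)\,U(x)\otimes U(x).
\]
A common right step of the two boundaries contributes $K(x,0)$, and a common down step contributes $K(0,x')$. Around a cell of $S$, the boundary of $\cB^-$ goes right and then down, while that of $\cB^+$ goes down and then right. This contributes $-K(x,x')$. A diagonal cell of $S$ ends the walk and contributes $-J(x)$.

Each of $x_1,\dots,x_m$ is used exactly once. Every sequence of such steps comes from exactly one triple $(m,\cB,S)$. Thus
\[
g_{p,q}=\frac{\sum_{\lambda,\mu}W(\lambda,\mu)s_\lambda(w)s_\mu(\bar w)}{\prod_{i,j}(1-w_i\bar w_j)},
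\]
where, with $\one$ the all-ones vector,
\[
W=\sum_{n\ge0}\bigl(E_xK(x,0)+E_{x'}K(0,x')-E_xE_{x'}K(x,x')\bigr)^n\bigl(1-E_xJ(x)\bigr)\one .
\]
Equivalently,
\begin{equation}\label{eq:W}
\bigl(L_xL_{x'}K(x,x')\bigr)W=L_xJ(x)\one .
\end{equation}

\emph{The kernel.} For variables $t_1,\dots,t_d$ we have
\begin{equation}\label{eq:det}
\det\Bigl(\frac1{1-x/t_i},\ t_i,\ \dots,\ t_i^{d-2},\ \frac{t_i^{d-1}}{1-x't_i}\Bigr)_{i\in[d]}
=\pm\frac{(1-xx')\,\Delta(t)}{\prod_i(1-x/t_i)(1-x't_i)} .
\end{equation}
To see this, multiply row $i$ by $(1-x/t_i)(1-x't_i)$. The result is the Vandermonde matrix times a tridiagonal matrix with diagonal $1,1+xx',\dots,1+xx',1$ and off-diagonals $-x$ and $-x'$. The proper leading minors of the latter are $1$, and its determinant is $1-xx'$.

Now take $t=(w_1,\dots,w_p,1/\bar w_1,\dots,1/\bar w_q)$ and multiply row $p+j$ by $\bar w_j^{d-1}$. Then $\Delta(t)$ becomes $\pm\Delta(w)\Delta(\bar w)\prod(1-w_i\bar w_j)$, and $L_xL_{x'}$ turns the determinant into $\Theta_{p,q}$. By Lemma~\ref{lem:toeplitz}, applied in both $w$ and $\bar w$, the transform of the left side of \eqref{eq:W} is $\pm\pos[\Theta_{p,q}\,g_{p,q}]$. The right side has degree at most one.
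\end{proof}

\section{Solution of the functional equation}\label{sec:solve}

We compare several determinants whose rows act on different variables. Operator determinants of this kind are familiar from multiparameter spectral theory~\cite{At}; we only need Laplace expansion. We also use the following observation:
\begin{equation}\label{eq:inj}
\parbox{0.82\textwidth}{if the degree zero part of $\Psi$ is a nonzero polynomial, $f$ is a power series and $\pos[\Psi f]=0$, then $f=0$.}
\end{equation}
This follows by looking at the part of $f$ of lowest degree.

Let $h=\lceil d/2\rceil$, $\varepsilon=(-1)^{d+1}$ and $\psi_j=\varphi_j+\varepsilon\varphi_{d+1-j}$ for $j\in[h]$. For an $h$-subset $A$ of $[d]$, put $u_A=(u_i)_{i\in A}$ and
\[
\Psi_A=\det\bigl(\psi_j(u_i)\bigr)_{i\in A,\,j\in[h]} .
\]
A superscript $0$ denotes the part of degree zero. Let $u'_A$ be the list $(u_i)_{i\notin A}$, with $1$ appended if $d$ is odd, so that it has $h$ entries. With $\cG$ as in \eqref{eq:green}, define
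\[
N_A=\Lambda(u)\prod_{i\in A,\ t\in u'_A}(1-u_it)\ \sum_{\lambda,\mu}s_\lambda(u_A)\,\cG(\lambda,\mu)\,s_\mu(u'_A).
\]

\begin{lem}\label{lem:N}
We have $\pos[\Psi_AN_A]=\Psi_A^0\,\Lambda(u)$. The terms of degree at most one of $N_A$ are given by \eqref{eq:initial}.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:Psi}
\Psi_A=\Psi_A^0\;L_x\,\frac{\varrho(x)}{\prod_{i\in A}(1-x/u_i)(1-xu_i)} .
\end{equation}
The first column of $\Psi_A$ is obtained by applying $L_x$ to $(1-x/\xi)^{-1}+\varepsilon\xi^{d-1}(1-x\xi)^{-1}$. Put $f_j=\xi^{j-1}+\varepsilon\xi^{d-j}$. Before applying $L_x$, multiply each row by $(1-x/\xi)(1-x\xi)$, where $\xi=u_i$. The columns become
\[
f_1-xf_2,\qquad (1+x^2)f_j-xf_{j-1}-xf_{j+1}\quad(2\le j\le h).
\]
Here $f_{h+1}=-f_h$ for even $d$, and $f_{h+1}=f_{h-1}$ for odd $d$. The tridiagonal matrix of coefficients has proper leading minors $1$ and determinant $\varrho(x)$. This proves \eqref{eq:Psi}.

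By the Weyl denominator formulas of types $B$ and $D$, the polynomial $\Psi^0_A$ is $\pm\Delta(u_A)\prod_{i<j\text{ in }A}(1-u_iu_j)$, multiplied by $\prod_{i\in A}(1-u_i)$ for even $d$ and by $2$ for odd $d$. In both cases
\[
\Psi_A^0\,\Lambda(u)\prod_{i\in A,\ t\in u'_A}(1-u_it)=\text{constant}\cdot\Delta(u_A)\,\Lambda(u_{[d]\setminus A}).
\]
By \eqref{eq:Psi} and Lemma~\ref{lem:toeplitz}, the series $\pos[\Psi_AN_A]$ is therefore $\Psi_A^0N_A$ with $\cG$ replaced by $L_x[\varrho(x)U(x)D(x)]\,\cG=1$. Cauchy's identity gives the first claim. It also shows that $N_A^0=\Lambda(u)$.

The part of degree one of the sum in $N_A$ is $E_x$ applied to
\[
\varrho(x)\sum_{\ell(\kappa)\le h}s_\kappa(u_A,x)s_\kappa(u'_A,x)
=\varrho(x)(1-x^2u_1\cdots u_d)\sum_{\kappa}s_\kappa(u_A,x)s_\kappa(u'_A,x).
\]
The equality holds because both alphabets have $h+1$ letters, so a full column of $\kappa$ contributes $x^2u_1\cdots u_d$. Cauchy's identity now gives \eqref{eq:initial} for both parities of $d$.
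\end{proof}

\begin{lem}\label{lem:indep}
The series $N=N_A$ does not depend on $A$.
\end{lem}

\begin{proof}
It suffices to compare subsets that differ in one element. Let $\{i_1<\dots<i_{h+1}\}$ contain $A$, and let $A_t$ be this set with $i_t$ removed. For every power series $f$ and every $j\in[h]$,
\begin{equation}\label{eq:plucker}
\sum_t(-1)^t\,\pos\bigl[\psi_j(u_{i_t})\,\pos[\Psi_{A_t}f]\bigr]=0 .
\end{equation}
Indeed, the inner $\pos$ may be dropped because $\psi_j(u_{i_t})$ and $\Psi_{A_t}$ involve different $u$-variables. What remains is the expansion of a determinant with a repeated column.

Put $Y_t=\pos[\Psi_{A_t}(N_{A_t}-N_A)]$. By Lemma~\ref{lem:N} and by \eqref{eq:plucker} with $f=N_A$,
\[
\sum_t(-1)^t\,\pos\bigl[\psi_j(u_{i_t})Y_t\bigr]=\sum_t(-1)^t\,\pos\bigl[\psi_j(u_{i_t})\Psi^0_{A_t}\Lambda(u)\bigr].
\]
The right side has degree at most one. By Lemma~\ref{lem:N}, the left side has no terms of degree at most one. So both sides vanish.

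We have $Y_t=0$ when $A_t=A$. Suppose that the other $h$ series $Y_t$ are not all zero, and take their parts in the lowest degree that occurs. These parts solve a homogeneous linear system with matrix $\bigl((-1)^t\psi^0_j(u_{i_t})\bigr)$, where $i_t\in A$ and $j\in[h]$. Its determinant is $\pm\Psi^0_A\neq0$, a contradiction. Hence every $Y_t$ is zero, and \eqref{eq:inj} gives $N_{A_t}=N_A$.
\end{proof}

\begin{prop}\label{prop:main}
For all $p,q\ge0$ with $p+q=d$, we have $g_{p,q}=N$.
\end{prop}

\begin{proof}
In $\Theta_{p,q}$, for each $j<d+1-j$, replace the columns $\mathbf c_j$ and $\mathbf c_{d+1-j}$ by $\mathbf c_j+\varepsilon\mathbf c_{d+1-j}$ and $\mathbf c_j-\varepsilon\mathbf c_{d+1-j}$. If $d$ is odd, double the middle column. The first $h$ entries of row $i$ are now $\psi_j(u_i)$ for $i\le p$, and $\varepsilon\psi_j(u_i)$ for $i>p$. Only one of the other columns involves $F$. Laplace expansion gives $\Theta_{p,q}=\sum_A\Xi_A\Psi_A$, where $\Xi_A$ has degree at most one and does not involve $u_A$. By Lemmas~\ref{lem:N} and~\ref{lem:indep},
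\[
\pos[\Theta_{p,q}N]=\sum_A\pos\bigl[\Xi_A\,\pos[\Psi_AN_A]\bigr]=\sum_A\pos\bigl[\Xi_A\Psi_A^0\Lambda(u)\bigr]
\]
has degree at most one. By Proposition~\ref{prop:eq}, so does $\pos[\Theta_{p,q}(N-g_{p,q})]$. But $N-g_{p,q}$ has no terms of degree at most one, by Lemmas~\ref{lem:initial} and~\ref{lem:N}. Thus $\pos[\Theta_{p,q}(N-g_{p,q})]=0$. Since $\Theta^0_{p,q}=\pm\Delta(w)\Delta(\bar w)\prod(1-w_i\bar w_j)$, we conclude by \eqref{eq:inj}.
\end{proof}

The next proposition is the blocked form of the encoding of crossings by sequences of partitions \cite{CDDSY,Kr}.

\begin{prop}\label{prop:cross}
Let $d=2h$. The analogue of $g_{h,h}$ for decreasing-blocked involutions avoiding $\id_{h+1}\ominus\id_{h+1}$ is also equal to $N$.
\end{prop}

\begin{proof}
An involution $\pi$ contains this pattern if and only if it has $h+1$ mutually crossing arcs. Such arcs clearly give an occurrence. Conversely, take an occurrence whose first half has positions $i_1<\dots<i_{h+1}$. The arcs of its first half cross mutually if $i_{h+1}<\pi(i_1)$, and those of its second half do otherwise.

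For $i\le j$, write in cell $(i,j)$ the number of arcs from block $i$ to block $j$. Each block may in addition contain one fixed point, which gives a factor $1+x$ for its variable $x$. In a decreasing block, the openers of arcs precede the closers. Hence there are $h+1$ mutually crossing arcs exactly when some rectangle $[i]\times\{i,\dots,m+2h\}$ contains $\cI_{h+1}$. This requires $h<i\le h+m$.

Let $A=[h]$. The cells with $j\le h$ or $i>h+m$ are unrestricted. Together with the fixed points of the outer blocks, they contribute $\Lambda(u_A)\Lambda(u'_A)$. After reversing the second coordinate, the other cells form a board. Its boundary has $h$ right steps, then a right and a down step for each of $x_1,\dots,x_m$, then $h$ down steps. By Lemma~\ref{lem:growth}, the remaining contribution is
\[
\sum_{\lambda,\mu}s_\lambda(u_A)\Bigl(\prod_{i=1}^m(1+x_i)U(x_i)D(x_i)\Bigr)(\lambda,\mu)\;s_\mu(u'_A).
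\]
Applying $E_{x_1}\cdots E_{x_m}$ and summing over $m$ gives $N_A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:layers}]
Part (a) is Proposition~\ref{prop:main} at $u=0$, together with \eqref{eq:runs}.

For (b), call two compositions of $n$ equivalent if they have the same triple. Let $f$ be the indicator of an equivalence class, and put
\[
f^*(\beta)=\sum_{\gamma\text{ refines }\beta}(-1)^{\ell(\gamma)-\ell(\beta)}f(\gamma),
\]
where $\ell$ is the number of parts. By M\"obius inversion, the number of avoiders whose run lengths lie in the class is $\sum_\beta f^*(\beta)\,n_\beta$. Here $n_\beta$ counts the blocked avoiders with block lengths $\beta$.

Permuting the parts of $\beta$ other than the first $h$ and the last $h$ induces a bijection between refinements that preserves their classes. So $f^*$ is constant on classes. The sum of $n_\beta$ over a class is a coefficient of $g_{h,h}$, or of its analogue for descending runs; when $\beta$ has fewer than $2h$ parts, pad it with empty blocks. The two series are equal by Propositions~\ref{prop:main} and~\ref{prop:cross}.
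\end{proof}

\section{Vexillary involutions}\label{sec:vex}

We need the formal Wiener--Hopf factorization that underlies Spitzer's identity~\cite{Sp}.

\begin{lem}\label{lem:WH}
Let $H(\xi)$ be a power series in some auxiliary variables, with constant term $1$, whose coefficients are Laurent polynomials in $\xi$. Write $-\log H=\sum_i\kappa_i\xi^i$. The unique power series $f$ with $\pos[Hf]=1/(1-\alpha\xi)$ is
\[
f=\frac1{1-\alpha\xi}\exp\Bigl(\sum_{i\ge0}\kappa_i\xi^i+\sum_{i\ge1}\kappa_{-i}\alpha^i\Bigr).
\]
\end{lem}

\begin{proof}
We have $Hf=\exp\bigl(\sum_{i\ge1}\kappa_{-i}(\alpha^i-\xi^{-i})\bigr)/(1-\alpha\xi)$. Since $\pos[\xi^{-i}/(1-\alpha\xi)]=\alpha^i/(1-\alpha\xi)$ for $i\ge0$, the equation holds. Uniqueness follows as in \eqref{eq:inj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vex}]
(a) Involutions avoiding $3412$ correspond to Motzkin paths. Their descending runs correspond to the factors $\mathsf U^i\mathsf H\mathsf D^j$ $(i,j\ge0)$ and $\mathsf U^i\mathsf D^j$ $(i,j\ge1)$ obtained by cutting at the weak valleys \cite[Remark~2.2 and Lemma~2.4]{Ca}. There is one such factor of length $\ell$ and height change $\delta$ if $|\delta|<\ell$, and none otherwise. A concatenation of such factors is a Motzkin path exactly when the heights at the cuts are nonnegative and the final height is $0$.

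Let $\Gamma$ be the inverse of the matrix $([\xi^{i-j}]\Phi)_{i,j\ge0}$. By Theorem~\ref{thm:layers}(b) with $h=1$, the sum of $c^{\mathrm{in}}(\sigma)$ over the non-identity vexillary involutions with first and last runs of lengths $\ell$ and $\ell'$ is $\sum_{i<\ell,\,j<\ell'}\Gamma(i,j)$. Adding or removing initial and final fixed points preserves avoidance and the inner runs. Taking differences in $\ell$ and $\ell'$, we find that the involutions with $a=b=0$ and given $r,\bar r$ have total weight $\Gamma(r-1,\bar r-1)$. Hence
\[
V(1)=\frac{w\bar w}{(1-v)(1-\bar v)}\sum_{i,j\ge0}\Gamma(i,j)w^i\bar w^j .
\]
Lemma~\ref{lem:WH}, with $H=\Phi$, $\xi=w$ and $\alpha=\bar w$, evaluates the sum, since $\gamma_{-i}=\gamma_i$.

(b) Let $g$ be $g_{1,1}$ with the additional weight $\alpha^{\fix\sigma}$. The number of fixed points of an increasing-blocked involution is the trace of its matrix. A symmetric square filling that avoids $\cD_2$ is diagonal. So, in the proof of Proposition~\ref{prop:eq}, the traces of the two fillings are the sizes of the last labels. We therefore replace $\one$ by $(\alpha^{|\lambda|+|\mu|})$, and the factor $1-x$ in $J(x)$ by $1-\alpha x$. Then \eqref{eq:W} becomes
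\[
\pos\bigl[\bigl(F(1/w)F(1/\bar w)-w\bar wF(w)F(\bar w)\bigr)g\bigr]=\frac{F(\alpha)}{(1-\alpha w)(1-\alpha\bar w)} .
\]
Apply the injective map $\mathsf C\colon f\mapsto\pos[C(1/w)C(1/\bar w)f]$. This gives
\begin{equation}\label{eq:stein}
g=\frac{C(\alpha)}{(1-\alpha w)(1-\alpha\bar w)}+\pos\bigl[\eta(w)\eta(\bar w)g\bigr].
\end{equation}
This equation can be iterated, because every term of $\eta(w)$ has positive weight if $w$ has weight $1$ and $c_\ell$ has weight $2\ell$. By Lemma~\ref{lem:WH} with $H=1-t\eta$, the $j$th iterate of $f\mapsto\pos[\eta(w)f]$ sends $1/(1-\alpha w)$ to $B_j(w)/(1-\alpha w)$. So
\[
g=\frac{C(\alpha)}{(1-\alpha w)(1-\alpha\bar w)}\sum_{j\ge0}B_j(w)B_j(\bar w).
\]

Let $R$ be $V(\alpha)$ at $v=w$ and $\bar v=\bar w$, so that $w$ and $\bar w$ mark the whole first and last runs. In $g$, the identities contribute the first term of \eqref{eq:stein}. For any other involution, a first run of length $\ell$ has weight $\sum_{i=0}^{\ell}w^ic_{\ell-i}=\pos[C(1/w)w^\ell]$, where $c_0=1$. The same holds for the last run. Thus the second term of \eqref{eq:stein} is $\mathsf CR$, and $R=w\bar wF(w)F(\bar w)g$. Finally,
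\[
V(\alpha)=\frac{(1-\alpha w)(1-\alpha\bar w)}{(1-\alpha v)(1-\alpha\bar v)}\,R .\qedhere
\]
\end{proof}

\begin{rem}\label{rem:source}
Take $c_1=tx$ and $c_\ell=t\omega x^\ell$ for $\ell\ge2$. With $q_\omega=1-t(1-\omega)x$ and the series $\theta_\omega$ of~\cite{Ca},
\[
\Phi(\xi)=q_\omega-\frac{t\omega x(1+x)}{(1-x\xi)(1-x/\xi)}
=\frac{xq_\omega}{\theta_\omega}\cdot\frac{(1-\theta_\omega\xi)(1-\theta_\omega/\xi)}{(1-x\xi)(1-x/\xi)} .
\]
The exponential in Theorem~\ref{thm:vex}(a) is then
\[
\frac{\theta_\omega(1-xw)(1-x\bar w)}{xq_\omega(1-\theta_\omega w)(1-\theta_\omega\bar w)} .
\]
Multiply each of $v,w,\bar v,\bar w$ by $x$. Give the first run the weight $t$ if it has length one, and $t\omega$ otherwise. The result is \cite[Theorem~2.6]{Ca}.
\end{rem}

\section{Descents on involutions and permutations}\label{sec:des}

Part (a) of the next lemma adapts the board argument of \cite{BWX,Kr} to weak sums. Part (b) converts a weak sum into a strict one.

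\begin{lem}\label{lem:ribbon}
Let $\cP$ and $\cQ$ be families.

\textup{(a)} The number of matrices with given row and column sums that avoid $\cP\wsum\cD_k$ does not change if $\cD_k$ is replaced by $\cI_k$. The same holds for $\cD_k\wsum\cP$. Both statements also hold for symmetric matrices.

\textup{(b)} Weight a matrix by $x$ to the sum of its entries. The generating function of $m\times m'$ matrices avoiding $\cP\wsum\cQ$ is $(1-x)^{m+m'+1}$ times that of $(m+1)\times(m'+1)$ matrices avoiding $\cP\ssum\cQ$. For symmetric matrices the factor is $(1-x)(1-x^2)^m$.
\end{lem}

\begin{proof}
For an $m\times m'$ matrix $M$, let $T$ be the set of cells $z$ such that $\SW(z)$ contains $\cP$. This set is closed upwards. Define $M^\circ$ as follows. Outside $T$ it agrees with $M$. At a minimal cell $z$ of $T$, it has the least entry for which $\SW(z)$ still contains $\cP$. Elsewhere it is zero.

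If $z$ is outside $T$ or minimal in $T$, then $\SW(z)\setminus\{z\}$ misses $T$. So adding any filling of $T$ to $M^\circ$ gives a matrix with the same $T$ and the same $M^\circ$. Thus matrices correspond bijectively to pairs $(M^\circ,M')$, where $M'=M-M^\circ$ is an arbitrary filling of $T$.

We claim that $M$ avoids $\cP\wsum\cQ$ if and only if
\begin{equation}\label{eq:cond}
\text{for every }z\in T,\text{ the restriction of }M'\text{ to }\NE(z)\text{ avoids }\cQ .
\end{equation}
If \eqref{eq:cond} fails, it fails at a minimal cell $z$, and $M^\circ$ supplies a member of $\cP$ in $\SW(z)$. Conversely, an occurrence of $\cP\wsum\cQ$ has its two parts in $\SW(z)$ and $\NE(z)$ for some $z\in T$. On $\NE(z)$, the matrices $M$ and $M'$ can differ only at $z$, and only if $z$ is minimal. In that case the first part uses at least $M^\circ_z$ units of $z$. So the second part lies in $M'$, which proves the claim. Note also that $M$ is symmetric exactly when $M^\circ$ and $M'$ are.

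(a) Keep $M^\circ$ and apply the two bijections of Lemma~\ref{lem:growth} to the half-turn of $T$. For both $\cQ=\cD_k$ and $\cQ=\cI_k$, condition \eqref{eq:cond} says that all labels have fewer than $k$ rows. For $\cD_k\wsum\cP$, first turn the whole matrix by a half-turn.

(b) Given an $(m+1)\times(m'+1)$ matrix, define $T$ and $M^\circ$ from its restriction to $[m]\times[m']$. Subtracting $M^\circ$ leaves an arbitrary filling of $\widetilde T$, the union of $T$ with the last row and column. The set $T+(1,1)$ lies in $\widetilde T$, and $M^\circ$ vanishes on it. The matrix avoids $\cP\ssum\cQ$ exactly when its filling of $T+(1,1)$, moved back to $T$, satisfies \eqref{eq:cond}. The other $m+m'+1$ cells of $\widetilde T$ are unrestricted. In the symmetric case they consist of one diagonal cell and $m$ symmetric pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:des}]
A permutation $\sigma$ of $[n]$ has $\binom{n+m-1-\des\sigma}{n}$ increasing blockings with $m$ blocks. So the left-hand sides count symmetric $m\times m$ matrices, and arbitrary $m\times m'$ matrices, that avoid \eqref{eq:family}. By Lemma~\ref{lem:ribbon}(a), we may replace \eqref{eq:family} by
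\begin{equation}\label{eq:chain}
\cI_{p+1}\wsum\bullet\wsum\cdots\wsum\bullet\wsum\cI_{q+1}.
\end{equation}
Apply Lemma~\ref{lem:ribbon}(b) to each of the $e$ weak sums in turn. The family becomes $\cI_k$, and both dimensions grow by $e$. The factors multiply to
\[
\prod_{i=0}^{e-1}(1-x)(1-x^2)^{m+i}\qquad\text{and}\qquad\prod_{i=0}^{e-1}(1-x)^{m+m'+2i+1},
\]
respectively. These are the stated prefactors. Lemma~\ref{lem:growth}, applied to the full rectangle, gives the sums of Schur functions.
\end{proof}

\section{Wilf classification by descents and by run lengths}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The pattern $\tau_{p,e,q}$ is an involution, and it is the unique shortest involution that contains it. Hence $\des$-Wilf-equivalent patterns of this form have the same length and the same $e$. The converse is Theorem~\ref{thm:des}.

Run-equivalence implies $\des$-Wilf-equivalence. Reverse-complementation exchanges $p$ and $q$ and preserves the multiset of run lengths. Together with Theorem~\ref{thm:layers}, this proves that the stated conditions are sufficient.

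It remains to fix $e\ge2$ and $d=p+q$, and to recover $\min(p,q)$ from the distribution of run lengths. Let $\tau=\tau_{p,e,q}$. By \eqref{eq:runs}, this distribution determines the sum of
\[
\Pi=1-(G_\tau/\Lambda)(w_1,\dots,w_p,x,x',\bar w_q,\dots,\bar w_1)
\]
over all orderings of the $d+2$ variables. Take the variables in $(0,1)$. Choose a symmetric matrix with probability proportional to its weight, so that its entries on and above the diagonal are independent and geometric. By Lemma~\ref{lem:ribbon}(a), $\Pi$ is the probability that it contains \eqref{eq:chain}.

The $e+1$ cells joined by weak sums must lie in $\{p+1,p+2\}^2$. Let $M_1,M_2,M_3$ be the entries at $(p+1,p+1)$, $(p+1,p+2)$ and $(p+2,p+2)$. Say that the lower corner has type $0$, $1$ or $2$ according as the first of
\[
[p]^2,\qquad [p]\times[p+1],\qquad [p+1]^2
\]
to contain an increasing chain of $p$ cells is the first, second or third. If none does, it has no type. For $p=0$ the type is $0$.

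Put $w_{p+1}=x$. Passing from chains of $i-1$ cells to chains of $i$ cells, the types have the transition matrix
\[
\begin{pmatrix}s&(1-s)st&(1-s)(1-st)t\\0&st&(1-st)t\\0&0&t\end{pmatrix},\qquad (s,t)=(w_i,w_{i+1}).
\]
This is seen by testing in turn the available cells among $(i,i)$, $(i,i+1)$ and $(i+1,i+1)$; their entries are independent of the event defining the previous type. Put $Z=w_1\cdots w_p$ and $\Sigma=\sum_{i\le p}(1/w_i-w_i)$. By induction, the three types have probabilities
\[
Z,\qquad Zx(1-Z),\qquad Zx\bigl(\Sigma-(1-Z)(1+x)\bigr).
\]
Define the type of the upper corner, $\bar Z$ and $\bar\Sigma$ in the same way. The family \eqref{eq:chain} occurs exactly when the pair of types is in the following table and the sum below it exceeds $e$:
\[
\begin{array}{c|c|c|c|c|c}
(0,0)&(1,0)&(0,1)&(1,1)&(2,0)&(0,2)\\\hline
M_1+M_2+M_3&M_2+M_3&M_1+M_2&M_2&M_3&M_1
\end{array}
\]
In each column, the two type events and the sum are independent. Put
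\[
Q(x,x')=x\Pr(M_2+M_3>e)-x(1+x)x'^{\,e+1}.
\]
Then
\begin{multline*}
\frac{\Pi}{Z\bar Z}=\Pr(M_1+M_2+M_3>e)+xx'^{\,e+1}\Sigma+x'x^{e+1}\bar\Sigma\\
+(1-Z)Q(x,x')+(1-\bar Z)Q(x',x)+(1-Z)(1-\bar Z)(xx')^{e+2}.
\end{multline*}
Since $\Pr(M_2+M_3>e)=x'^{\,e+1}\bigl(x^{e+1}+(1-xx')(1+x+\dots+x^e)\bigr)$, we have
\[
Q(x,x')+(xx')^{e+2}=(x-x')\,x^2x'^{\,e+1}(1+x+\dots+x^{e-1}).
\]
Add to $\Pi$ its image under $x\leftrightarrow x'$. The quantities $Z\bar Z$ and $\Sigma+\bar\Sigma$ do not depend on how the $d$ outer variables are split. So, up to terms independent of $p$, the result is
\[
Z\bar Z\,(Z+\bar Z)\;x^2x'^2\,(x-x')\sum_{i=0}^{e-1}(xx')^i\bigl(x^{e-1-i}-x'^{\,e-1-i}\bigr).
\]
For $e\ge2$, the lowest homogeneous part of this polynomial has total degree $d+\min(p,q)+e+4$. It is positive at distinct positive values of the variables, so it survives summation over all orderings. Different values of $\min(p,q)$ therefore give different distributions.
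\end{proof}

For example, $21354$ and $32145$ are $\des$-Wilf-equivalent, but their distributions of run lengths differ at $n=8$.

\begin{thebibliography}{99}

\bibitem{At} F.~V. Atkinson. \emph{Multiparameter Eigenvalue Problems, Vol.~I}. Academic Press, 1972.

\bibitem{BWX} J.~Backelin, J.~West, and G.~Xin. Wilf-equivalence for singleton classes. \emph{Adv. in Appl. Math.}, 38:133--148, 2007.

\bibitem{BS} M.~Bousquet-M\'elou and E.~Steingr\'imsson. Decreasing subsequences in permutations and Wilf equivalence for involutions. \emph{J. Algebraic Combin.}, 22:383--409, 2005.

\bibitem{Ca} N.~Castronuovo. Joint statistics on vexillary involutions and des-Wilf classification of involutions avoiding a pattern of length four. arXiv:2611.30791, 2026.

\bibitem{CDDSY} W.~Y.~C. Chen, E.~Y.~P. Deng, R.~R.~X. Du, R.~P. Stanley, and C.~H. Yan. Crossings and nestings of matchings and partitions. \emph{Trans. Amer. Math. Soc.}, 359:1555--1575, 2007.

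\bibitem{DJMR} W.~M.~B. Dukes, V.~Jel\'inek, T.~Mansour, and A.~Reifegerste. New equivalences for pattern avoiding involutions. \emph{Proc. Amer. Math. Soc.}, 137:457--465, 2009.

\bibitem{Ge77} I.~M. Gessel. \emph{Generating Functions and Enumeration of Sequences}. PhD thesis, MIT, 1977.

\bibitem{Ge90} I.~M. Gessel. Symmetric functions and P-recursiveness. \emph{J. Combin. Theory Ser. A}, 53:257--285, 1990.

\bibitem{GPP} O.~Guibert, E.~Pergola, and R.~Pinzani. Vexillary involutions are enumerated by Motzkin numbers. \emph{Ann. Comb.}, 5:153--174, 2001.

\bibitem{Kr} C.~Krattenthaler. Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes. \emph{Adv. in Appl. Math.}, 37:404--431, 2006.

\bibitem{Sp} F.~Spitzer. A combinatorial lemma and its application to probability theory. \emph{Trans. Amer. Math. Soc.}, 82:323--339, 1956.

\bibitem{YWZ} S.~H.~F. Yan, L.~Wang, and R.~D.~P. Zhou. On refinements of Wilf-equivalence for involutions. arXiv:2212.01800, 2022.

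\end{thebibliography}

\end{document}
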